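\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\title{\large Pairwise irreducibility of parabolic induction for classical $p$-adic groups\\ beyond square-irreducible factors}
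\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be an irreducible representation of a symplectic or split odd special orthogonal $p$-adic group, and let $\pi_1,\ldots,\pi_r$ be irreducible representations of general linear groups. Bo\v{s}njak and Stadler conjectured that $\pi_1\times\cdots\times\pi_r\rtimes\pi$ is irreducible exactly when all $\pi_i\times\pi_j$, $\pi_i\times\pi_j^\vee$ ($i\neq j$) and $\pi_i\rtimes\pi$ are. They proved this for essentially Speh $\pi_i$ and $\pi$ of Arthur type. We prove it for every $\pi$, unless two of the $\pi_i$ have prime factors of an exceptional kind on the same cuspidal line. In particular, any number of the $\pi_i$ may have reducible square. For completely arbitrary inducing data, this determines the reducibility locus in the space of unramified twists outside finitely many explicit subspaces of codimension two. The exceptional case remains open.
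\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field and let $G_n$ be $\mathrm{Sp}_{2n}(F)$ or the split group $\mathrm{SO}_{2n+1}(F)$. A complementary series of $G_n$ arises by deforming an induced representation for as long as it stays irreducible. Irreducibility criteria are therefore basic to the study of the unitary dual. Atobe and M\'inguez \cite{AM} have classified the unitary representations of good parity, and such criteria are an ingredient of the work beyond that case, see for instance \cite{Lo}.

One expects irreducibility to be decided on the Levi subgroups in which the inducing subgroup is maximal. For $G_n$ this was formulated as follows; see also \cite{Luo} for a related conjecture.

\begin{con}[{\cite[Conjecture 1.1]{BS}}]\label{conj}
Let $\pi_1,\ldots,\pi_r$ be irreducible representations of general linear groups and let $\pi$ be an irreducible representation of $G_{n_0}$. Then $\pi_1\times\cdots\times\pi_r\rtimes\pi$ is irreducible if and only if
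\begin{equation}\label{irr}\tag{Irr}
\pi_i\times\pi_j,\qquad \pi_i\times\pi_j^\vee,\qquad \pi_i\rtimes\pi\qquad\text{are irreducible for all } 1\le i,j\le r,\ i\neq j.
\end{equation}
\end{con}

Bo\v{s}njak and Stadler \cite{BS} proved the conjecture when the $\pi_i$ are essentially Speh and $\pi$ is of Arthur type, using Atobe's description of socles \cite{At}. The analogue for general linear groups follows from a theorem of Hernandez \cite{Her}. Gurevich and M\'inguez \cite{GM} gave a $p$-adic proof of that analogue when all but two factors are \emph{square-irreducible}, that is, when $\pi_i\times\pi_i$ is irreducible. This hypothesis underlies the method of Kang, Kashiwara, Kim and Oh \cite{KKKO}. It holds for essentially Speh representations \cite{T2}, but it fails for many others \cite{Le,LM}.

In this article $\pi$ is arbitrary, and any number of the $\pi_i$ may fail to be square-irreducible. We first state the result in its simplest form.

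\begin{thm}\label{simple}
Conjecture \ref{conj} holds if each $\pi_i$, with at most one exception, satisfies one of the following conditions.
\begin{enumerate}
\item The segments in the Langlands data of $\pi_i$ all have positive exponent, or all have negative exponent.
\item The same holds for the segments in the Zelevinsky data of $\pi_i$.
\item The cuspidal supports of $\pi_i$ and $\pi_i^\vee$ are disjoint.
\item $\pi_i\times\pi_i$ is irreducible.
\end{enumerate}
The condition may depend on $i$, and nothing is assumed about $\pi$.
\end{thm}

The first three conditions put no restriction on the complexity of $\pi_i$: every irreducible representation satisfies them after a twist. The fourth recovers \cite[Theorem 1.2]{BS}.

The full result is phrased in terms of prime factors. An irreducible representation of $\GL_d(F)$, $d>0$, is \emph{prime} if it is not a product of two representations of smaller general linear groups. Section \ref{gl} defines when a representation is \emph{definite}, a notion that includes conditions 1--3, and when two representations \emph{commute}.

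\begin{de}\label{types}
A prime representation $\tau$ is
\begin{enumerate}
\item of \emph{definite type} if it is definite,
\item of \emph{mixed type} if it commutes with exactly one of $\tau$ and $\tau^\vee$,
\item of \emph{real type} if $\tau\times\tau$ is irreducible,
\item \emph{exceptional} if it is of none of these three types.
\end{enumerate}
\end{de}

\begin{thm}\label{main}
Write each $\pi_i$ as a product of prime representations. Assume that for every self-dual supercuspidal $\rho$, at most one of the $\pi_i$ has an exceptional factor with support in $\{\rho|\cdot|^x : x\in\R\}$. Then Conjecture \ref{conj} holds for $\pi_1,\ldots,\pi_r$ and every $\pi$.
\end{thm}

Here is a consequence with no hypothesis on the inducing data. For an irreducible $\tau$, let $\Sigma(\tau)$ be the set of $s\in\R$ such that, for some self-dual supercuspidal $\rho$, the support of $\tau|\cdot|^s$ contains $\rho$ or contains both $\rho|\cdot|^{1/2}$ and $\rho|\cdot|^{-1/2}$. This set is finite.

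\begin{cor}\label{twists}
Let $\tau_1,\ldots,\tau_r$ and $\pi$ be arbitrary irreducible representations. Let $s\in\R^r$ satisfy $s_i\in\Sigma(\tau_i)$ for at most one $i$. Then $\tau_1|\cdot|^{s_1}\times\cdots\times\tau_r|\cdot|^{s_r}\rtimes\pi$ is irreducible if and only if the representations $\pi_i=\tau_i|\cdot|^{s_i}$ and $\pi$ satisfy \eqref{irr}.
\end{cor}

We do not prove Conjecture \ref{conj} in full. Two of the $\pi_i$ may have exceptional prime factors over the same $\rho$, and our arguments do not decide that case.

There are two methods. For a factor of definite type we pass to an extremal part of the Jacquet module, where Hernandez's theorem applies. Positive parts of multisegments were used in this spirit by Lapid and Tadi\'c \cite{LT} for supercuspidal $\pi$. The version for an arbitrary weight is modelled on the semicuspidal decompositions of \cite{TW}.

For the other two types we let an auxiliary representation pass through the induced representation, as in \cite{KKKO}. This confines the matrix coefficients of every endomorphism to a subalgebra with a certain stability property. The key fact, Proposition \ref{prime}, is that a prime representation has no nontrivial subalgebra of this kind. It is proved on the image of Drinfeld's functor \cite{Dr,Ar}, with a trace argument similar to that of Linchenko \cite{Li}.

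Section \ref{prelim} fixes notation and states the results that we quote. Section \ref{primes} is about prime representations. Section \ref{criterion} proves the criterion, one type at a time.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Notations}

Representations are smooth, complex and of finite length. We write $\times$ and $\rtimes$ for normalized parabolic induction, $\tau^\vee$ for the contragredient and $|\cdot|$ for $|\det|$. A representation of $\GL_d(F)$ has \emph{degree} $d$, and $1$ also denotes the irreducible representation of degree $0$. The maps $m^*$ and $\mu^*$ are the sums of the semisimplified Jacquet modules with respect to the standard Levi subgroups $\GL_d\times\GL_{n-d}$, resp.\ $\GL_d\times G_{n-d}$, for $0\le d\le n$. For a unitary supercuspidal $\rho$ we put
\[
\mathcal L_\rho=\{\rho|\cdot|^x,\ \rho^\vee|\cdot|^x : x\in\R\},\qquad e(\rho|\cdot|^x)=x.
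\]

\subsection{General Linear Groups}\label{gl}

If $\tau_1\otimes\tau_2$ is an irreducible constituent of $m^*(\tau)$, we call $\tau_1$ a \emph{left part} and $\tau_2$ a \emph{right part} of $\tau$. The map $m^*$ is multiplicative, and the left parts of $\tau^\vee$ are the contragredients of the right parts of $\tau$. The support of a prime representation, viewed as a set, is a segment \cite{Z}.

\begin{thm}[{Hernandez \cite[Theorem 1.1]{Her}}]\label{hernandez}
Let $\tau_1,\ldots,\tau_r$ be irreducible. If $\tau_i\times\tau_j$ is irreducible for all $i\neq j$, then $\tau_1\times\cdots\times\tau_r$ is irreducible.
\end{thm}

The theorem is stated in \cite{Her} for quantum affine algebras. It passes to $\GL_n(F)$ through the theory of types \cite{BK} and quantum affine Schur--Weyl duality \cite{CP}.

A \emph{weight} is a real function $\theta$ on supercuspidal representations with $\theta(\rho^\vee)=-\theta(\rho)$. For an irreducible $\tau$, let $\theta(\tau)$ be the sum of $\theta$ over the cuspidal support of $\tau$, with multiplicities.

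\begin{de}
A representation $\tau$ is \emph{$\theta$-positive} if $\theta(\tau_2)>0$ for each right part $\tau_2\neq1$ of $\tau$. An irreducible $\tau$ is \emph{definite} if $\tau$ or $\tau^\vee$ is $\theta$-positive for some weight $\theta$.
\end{de}

Products and subquotients of $\theta$-positive representations are $\theta$-positive. So are the factors of a $\theta$-positive product.

\begin{lemma}\label{examples}
Each of the conditions 1--3 of Theorem \ref{simple} implies that $\pi_i$ is definite.
\end{lemma}
\begin{proof}
The right parts of the Steinberg representation $\Delta_\rho[x,y]\hookrightarrow\rho|\cdot|^x\times\cdots\times\rho|\cdot|^y$, $x\ge y$, are $1$ and the $\Delta_\rho[z,y]$ with $z\le x$. Hence it is $(-e)$-positive if $x+y<0$. In the same way, the Zelevinsky representation $Z_\rho[y,x]\hookrightarrow\rho|\cdot|^y\times\cdots\times\rho|\cdot|^x$ is $e$-positive if $x+y>0$. Under condition 1 or 2, $\pi_i$ or $\pi_i^\vee$ is a subquotient of a product of representations of one of these two kinds. Under condition 3, take $\theta=1$ on the support of $\pi_i$, $\theta=-1$ on that of $\pi_i^\vee$, and $\theta=0$ elsewhere.
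\end{proof}

\begin{de}
Irreducible representations $\tau$ and $\tau'$ \emph{commute} if the leading Laurent coefficient at $z=0$ of the standard intertwining operator $\tau|\cdot|^z\times\tau'\to\tau'\times\tau|\cdot|^z$ is bijective.
\end{de}

This is the case if $\tau\times\tau'$ is irreducible. Over $\C((z))$ the intertwiners between the two families form a line, by the geometric lemma. So $\tau$ and $\tau'$ commute if and only if the families are isomorphic over $\C[[z]]$, or equivalently over $\C[z]/(z^k)$ for all $k$.

\subsection{Classical Groups}

Tadi\'c's formula \cite{T1} reads
\begin{equation}\label{tadic}
\mu^*(\tau\rtimes\sigma)=\sum(\tau_1\times\delta\times\tau_3^\vee)\otimes(\tau_2\rtimes\sigma').
\end{equation}
Here $\tau_1\otimes\tau_2\otimes\tau_3$ runs over the constituents of the Jacquet modules of $\tau$ with three blocks, and $\delta\otimes\sigma'$ over the constituents of $\mu^*(\sigma)$, with multiplicities.

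The semisimplification of $\pi_1\times\cdots\times\pi_r\rtimes\pi$ does not change if we permute the $\pi_i$ or replace one of them by its contragredient. Composing the contragredient with the functor of \cite{MVW} gives an exact contravariant functor $V\mapsto V^\dagger$. It fixes every irreducible representation of $G_n$, and $(\tau\rtimes\sigma)^\dagger\cong\tau^\vee\rtimes\sigma^\dagger$.

An irreducible representation $\tau$ of a general linear group is a product of irreducible representations $\tau^\rho$ supported in the various sets $\mathcal L_\rho$. The classical counterpart is due to Jantzen.

\begin{thm}[{\cite[Theorems 9.3 and 10.5]{J}}]\label{jantzen}
An irreducible representation $\pi$ of $G_n$ has irreducible components $\pi^\rho$, with the same partial cuspidal support as $\pi$ and with the remaining support in $\mathcal L_\rho$, such that the following holds. For irreducible $\tau$, the representation $\tau\rtimes\pi$ is irreducible if and only if all $\tau^\rho\rtimes\pi^\rho$ are irreducible.
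\end{thm}

\subsection{Graded Hecke algebras}\label{hecke}

Let $W_n$ be the group of signed permutations of $x_1,\ldots,x_n$. The algebra $\HH_n^B$ is generated by $\C W_n$ and $\C[x_1,\ldots,x_n]$, subject to
\[
s_\alpha v-s_\alpha(v)s_\alpha=k_\alpha\langle v,\alpha^\vee\rangle
\]
for linear $v$ and simple roots $\alpha$. Here $k_\alpha=1$ for $\alpha=x_i-x_{i+1}$, and $k_\alpha=c$ for $\alpha=x_n$. The symmetric group $S_n$ and the $x_i$ generate a subalgebra $\HH_n$.

Modules are finite-dimensional. We use $\times$ and $\rtimes$ for induction from $\HH_a\otimes\HH_b$ and from $\HH_a\otimes\HH_b^B$. For an $\HH_a$-module $M$, let $M_z$ be its twist by $x_i\mapsto x_i+z$, and let $M^\vee$ be its twist by $x_i\mapsto-x_{a+1-i}$, $s_i\mapsto s_{a-i}$.

\begin{thm}[\cite{Hei,Ro,Lu,So}]\label{equivalence}
Let $\rho$ be a self-dual supercuspidal representation of $\GL_d(F)$ and $\sigma$ a supercuspidal representation of $G_{n_0}$. For a suitable $c$ and all $n$ there are equivalences of categories between
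\begin{itemize}
\item representations of $\GL_{nd}(F)$ supported in $\mathcal L_\rho$, and $\HH_n$-modules on which the $x_i$ have real eigenvalues;
\item representations of $G_{nd+n_0}$ supported in $\mathcal L_\rho$ and $\sigma$, and $\HH_n^B$-modules on which the $x_i$ have real eigenvalues.
\end{itemize}
They respect $\times$ and $\rtimes$. The contragredient of an irreducible representation corresponds to $M^\vee$, and the twist by $|\cdot|^z$ to $M_z$, also for nilpotent $z$.
\end{thm}

We recall the intertwining operators on the side of Hecke algebras. The elements $\iota_\alpha=s_\alpha-k_\alpha/\alpha$ of the localized algebra satisfy the braid relations, $\iota_\alpha v=s_\alpha(v)\iota_\alpha$ and $\iota_\alpha^2=1-k_\alpha^2/\alpha^2$. Right multiplication by their products defines nonzero morphisms
\[
R_{X,M}(z):X_z\times M\to M\times X_z,\qquad K_{X,P}(z):X_z\rtimes P\to(X^\vee)_{-z}\rtimes P.
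\]
They are rational in $z$, as maps between Weyl group modules that do not depend on $z$, and they are natural in $M$ and $P$. Since the lengths of the Weyl group elements add, we have
\begin{equation}\label{product}
K_{X,M\rtimes P}(z)=\bigl(R_{M,X^\vee}(z)\rtimes1\bigr)\circ\bigl(1\rtimes K_{X,P}(z)\bigr)\circ\bigl(R_{X,M}(z)\rtimes1\bigr).
\end{equation}
From now on, for simple $X$, $M$ and $P$, we multiply $R_{X,M}$ and $K_{X,P}$ by the power of $z$ that makes them regular and nonzero at $0$. Then \eqref{product} holds up to a power of $z$.

By the description of commuting in Section \ref{gl}, the representations corresponding to $X$ and $M$ commute if and only if $R_{X,M}(0)$ is bijective. This relation is symmetric, because $R_{M,X}(-z)R_{X,M}(z)$ is a nonzero scalar function.

\section{Prime representations}\label{primes}

\subsection{Drinfeld's functor}

Put $\V=\C^N$ and $\g=\mathfrak{sl}_N$, and let $(e_k)$, $(e^k)$ be dual bases of $\g$ for the trace form. We need only the following part of the structure of a Yangian module.

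\begin{de}
A \emph{$J$-module} is a finite-dimensional $\g$-module $E$ with a linear map $J:\g\to\End(E)$ such that $[\xi,J(\eta)]=J([\xi,\eta])$. The tensor product of two $J$-modules is given by
\begin{equation}\label{coproduct}
J(\xi)=J(\xi)\otimes1+1\otimes J(\xi)+\tfrac12\sum_k[\xi,e_k]\otimes e^k.
\end{equation}
\end{de}

The operators $\xi$ and $J(\xi)$ have trace zero, since $\g=[\g,\g]$.

A \emph{pre-module} of degree $a$ is an $S_a$-module with operators $y_1,\ldots,y_a$ such that $wy_iw^{-1}=y_{w(i)}$. Put
\[
x_i=y_i+\tfrac12\sum_{j>i}s_{ij}-\tfrac12\sum_{j<i}s_{ij},
\]
where $s_{ij}$ is the transposition. Then the $\HH_a$-modules are exactly the pre-modules on which the $x_i$ commute.

For pre-modules $M$ and $M'$ of degrees $a$ and $a'$, we define $M\times M'$ on the induced $S_{a+a'}$-module. For $m\in M\otimes M'$ and $i\le a<j$ we set
\begin{equation}\label{induced}
y_i(1\otimes m)=1\otimes y_im-\tfrac12\sum_{l>a}s_{il}\otimes m,\qquad y_j(1\otimes m)=1\otimes y_jm+\tfrac12\sum_{l\le a}s_{lj}\otimes m,
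\end{equation}
and we extend by equivariance. These formulas say that the $x_i$ preserve $M\otimes M'$ and act there through $M$ and $M'$. So this is the usual induction when $M$ and $M'$ are modules. Conversely, if $M\times M'$ is a nonzero module, then $M$ and $M'$ are modules.

Drinfeld's functor sends a pre-module $M$ of degree $a$ to the $J$-module
\[
\Phi(M)=\V^{\otimes a}\otimes_{S_a}M,\qquad J(\xi)(v\otimes m)=\sum_i\xi_{(i)}v\otimes y_im,
\]
where $\xi_{(i)}$ acts in the $i$-th tensor factor. Passing from $M$ to $M_z$ replaces $J(\xi)$ by $J(\xi)+z\xi$.

\begin{lemma}\label{drinfeld}
We have $\Phi(M\times M')=\Phi(M)\otimes\Phi(M')$. For $a<N$, the functor $\Phi$ is an equivalence from pre-modules of degree $a$ to those $J$-modules whose irreducible $\g$-summands all occur in $\V^{\otimes a}$.
\end{lemma}
\begin{proof}
Let $P_{ij}$ be the flip of two tensor factors. The sums in \eqref{induced} contribute to $J(\xi)$ the operator
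\[
\tfrac12\sum_{i\le a<j}P_{ij}(\xi_{(j)}-\xi_{(i)})=\tfrac12\sum_{i\le a<j}[\xi_{(i)},P_{ij}].
\]
The flip equals $\sum_ke_k\otimes e^k+1/N$, so this is the last term of \eqref{coproduct}.

By Schur--Weyl duality, the second claim amounts to the bijectivity of the natural map
\[
\Hom_{S_a}(\C^a\otimes M,M')\to\Hom_\g(\g\otimes\Phi(M),\Phi(M'))
\]
for all $S_a$-modules $M$ and $M'$. By additivity we may take both to be $\C S_a$. The space $\Hom_\g(\mathfrak{gl}_N\otimes\V^{\otimes a},\V^{\otimes a})\cong\C S_{a+1}$ has as a basis the maps $\xi\mapsto\tr(\xi)w$ and $\xi\mapsto\xi_{(i)}w$ with $w\in S_a$. The former span the part coming from the centre of $\mathfrak{gl}_N$. Hence the latter restrict to a basis of $\Hom_\g(\g\otimes\V^{\otimes a},\V^{\otimes a})$, as required.
\end{proof}

In particular $\Phi(M)$ is a simple $J$-module if $M$ is simple of degree less than $N$.

\subsection{Stable subalgebras}

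For a $J$-module $E$, $\phi\in\End(E)$ and $\xi\in\g$, we define
\begin{equation}\label{D}
D_\xi\phi=[J(\xi),\phi]-\tfrac12\sum_k[\xi,e_k]\,[e^k,\phi].
\end{equation}
Here and below, an element of $\g$ that appears in a product of operators stands for its action on $E$. Expanding \eqref{coproduct} and \eqref{D} gives
\begin{align}
D_\xi(1\otimes\phi)&=1\otimes D_\xi\phi\qquad\text{on }E'\otimes E,\label{right}\\
D_\xi(\phi\psi)&=(D_\xi\phi)\psi+\phi\,(D_\xi\psi)-\tfrac12\sum_k\bigl[[\xi,e_k],\phi\bigr]\,[e^k,\psi].\label{leibniz}
\end{align}
A subalgebra of $\End(E)$ containing $1$ is called \emph{stable} if it is preserved by $\ad\xi$ and $D_\xi$ for all $\xi\in\g$. A simple $\HH_a$-module, $a>0$, is \emph{prime} if it is not a product of two modules of positive degree.

\begin{prop}\label{prime}
Let $M$ be a prime $\HH_a$-module with $a<N$, and let $E=\Phi(M)$. The only stable subalgebras of $\End(E)$ are $\C$ and $\End(E)$.
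\end{prop}
\begin{proof}
Let $\E$ be a stable subalgebra.

\emph{Step 1: $\E$ is a matrix algebra.} The radical $\mathfrak r$ of $\E$ is the kernel of the form $\tr_E(\phi\psi)$, so it is preserved by $\ad\g$. Hence $\g$ preserves each $\mathfrak r^jE$. For $\xi\in\g$ and $r\in\mathfrak r$, the operator $\xi r$ is therefore nilpotent and has trace zero. By \eqref{D} we get $\tr D_\xi r=0$.

Now apply \eqref{leibniz} to $r\psi$ with $\psi\in\E$. The left side has trace zero, and the last two terms on the right lie in $\mathfrak r$. So $\tr((D_\xi r)\psi)=0$, which means $D_\xi r\in\mathfrak r$. By \eqref{D} again, $J(\xi)$ preserves $\mathfrak rE$. Thus $\mathfrak rE$ is a proper $J$-submodule of the simple $J$-module $E$, and $\mathfrak r=0$.

Let $p$ be a central idempotent of $\E$. Every derivation of $\E$ kills $p$, so $p$ commutes with $\g$. Then \eqref{leibniz} gives $D_\xi p=2pD_\xi p$, which forces $D_\xi p=0$. So $p$ commutes with all $J(\xi)$, and $p$ is $0$ or $1$. We conclude that $E=E''\otimes E'$ as a vector space, with $\E=1\otimes\End(E')$.

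\emph{Step 2: this is a tensor product of $J$-modules.} An operator $T$ of trace zero with $[T,\E]\subset\E$ is uniquely of the form $T''\otimes1+1\otimes T'$ with $T''$ and $T'$ of trace zero. Applied to $\g$, this makes $E''$ and $E'$ into $\g$-modules. Put
\[
T(\xi)=J(\xi)-\tfrac12\sum_k[\xi,e_k]''\otimes(e^k)'.
\]
For $\phi\in\E$, formula \eqref{D} gives
\[
[T(\xi),\phi]=D_\xi\phi+\tfrac12\sum_k\bigl(1\otimes[\xi,e_k]'\bigr)[e^k,\phi]\in\E.
\]
So $T(\xi)=J''(\xi)\otimes1+1\otimes J'(\xi)$. By uniqueness, $J''$ and $J'$ are linear and $\g$-equivariant. Hence $E=E''\otimes E'$ in the sense of \eqref{coproduct}.

\emph{Step 3: the factors come from Hecke modules.} Let $E_{11}$ be the first diagonal matrix unit and $t=E_{11}-1/N\in\g$. The eigenvalues of $t$ on $E$ lie in $-a/N+\mathbb Z_{\ge0}$, and $-a/N$ occurs because $a<N$. Let $-a''/N$ and $-a'/N$ be the least eigenvalues of $t$ on $E''$ and $E'$. Then $a''+a'=a$.

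Extend the action on $E'$ to $\mathfrak{gl}_N$ by letting the identity matrix act by $a'$. The eigenvalues of $E_{11}$ on $E'$ are then among its eigenvalues on $E$, so they are non-negative integers. By symmetry this holds for all $E_{ii}$. Thus $a'$ is a non-negative integer and $E'$ is polynomial of degree $a'$. The same applies to $E''$.

By Lemma \ref{drinfeld} we have $E''=\Phi(M'')$, $E'=\Phi(M')$ and $M\cong M''\times M'$ for pre-modules $M''$ and $M'$. They are modules because $M$ is. As $M$ is prime, one of them has degree $0$, and it is one-dimensional because $M$ is simple. So $\E=\C$ or $\E=\End(E)$.
\end{proof}

\section{The irreducibility criterion}\label{criterion}

\subsection{Outline of the proof}

If $\pi_1\times\cdots\times\pi_r\rtimes\pi$ is irreducible, then it stays irreducible after permuting and dualizing the factors. Since induction is exact and faithful, \eqref{irr} follows. This is the easy direction, noted in \cite{BS}. For the converse we add one prime factor at a time.

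\begin{prop}\label{step}
Let $\tau$ be a prime representation that is not exceptional, and let $\beta$ and $\pi$ be irreducible. Assume that the general linear supports of all three lie in one set $\mathcal L_\rho$, and that
\[
\tau\times\beta,\qquad\tau\times\beta^\vee,\qquad\tau\rtimes\pi,\qquad\beta\rtimes\pi
\]
are irreducible. Then $\tau\times\beta\rtimes\pi$ is irreducible.
\end{prop}

We prove this for the definite type in Section \ref{definite}, and for the mixed and real types in Sections \ref{prep}--\ref{real}. Let us first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{irr}. The product of the $\pi_i$ is irreducible by Theorem \ref{hernandez}. By Theorem \ref{jantzen} we may therefore assume that all supports lie in one $\mathcal L_\rho$. If $\rho$ is not self-dual, then a prime representation and its contragredient have disjoint supports, so no prime is exceptional. In all cases we may thus assume that only $\pi_r$ has exceptional factors.

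Let $\tau_1,\ldots,\tau_m$ be the prime factors of $\pi_1,\ldots,\pi_{r-1}$. Then $\tau_1,\ldots,\tau_m,\pi_r$ and $\pi$ satisfy \eqref{irr}. Indeed, each condition follows from the easy direction, applied to one of $\pi_i\times\pi_j$, $\pi_i\times\pi_j^\vee$ and $\pi_i\rtimes\pi$.

Put $\beta_k=\tau_{k+1}\times\cdots\times\tau_m\times\pi_r$. By Theorem \ref{hernandez}, the representations $\beta_k$, $\tau_k\times\beta_k$ and $\tau_k\times\beta_k^\vee$ are irreducible. We know that $\beta_m\rtimes\pi$ is irreducible. Proposition \ref{step} and descending induction on $k$ show that $\beta_0\rtimes\pi$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple} and Corollary \ref{twists}]
The prime factors of a definite representation are definite, and those of a square-irreducible representation are square-irreducible. So Theorem \ref{simple} follows from Theorem \ref{main} and Lemma \ref{examples}.

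A segment that meets its contragredient contains a self-dual $\rho$, or both $\rho|\cdot|^{1/2}$ and $\rho|\cdot|^{-1/2}$ for a self-dual $\rho$. Hence for $s\notin\Sigma(\tau)$, each prime factor of $\tau|\cdot|^s$ has support disjoint from that of its contragredient, and is definite. The corollary follows from Theorem \ref{main}.
\end{proof}

\subsection{General statements}

In the situation of Proposition \ref{step}, put $\sigma=\beta\rtimes\pi$ and $V=\tau\rtimes\sigma$.

\begin{lemma}\label{end}
If $\End(V)=\C$, then $V$ is irreducible.
\end{lemma}
\begin{proof}
The hypotheses give
\[
V\cong\beta\times\tau\rtimes\pi\cong\beta\times\tau^\vee\rtimes\pi\cong\tau^\vee\rtimes\sigma\cong V^\dagger.
\]
So an irreducible subrepresentation $L$ of $V$ is also a quotient of $V$. The composite $V\to L\to V$ is a nonzero scalar, whence $V=L$.
\end{proof}

The hypotheses and the conclusion of Proposition \ref{step} do not change when $\tau$ is replaced by $\tau^\vee$.

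\subsection{The definite type case}\label{definite}

Fix a weight $\theta$. In this section we say \emph{positive} for $\theta$-positive. The pair
\[
\vartheta(\alpha)=(\theta(\alpha),-\deg\alpha)\in\R^2
\]
is additive in $\alpha$, and we order $\R^2$ lexicographically. The \emph{top} of a sum of irreducible terms $\alpha\otimes\sigma'$ is the sum of those terms for which $\vartheta(\alpha)$ is maximal.

In the next lemma, $\sigma$ and $\sigma_0$ are representations of classical groups or of general linear groups. In the latter case, read $m^*$ for $\mu^*$ and $\times$ for $\rtimes$. We call $\sigma_0$ \emph{reduced} if $\theta(\delta)\le0$ for all constituents $\delta\otimes\sigma'$ of $\mu^*(\sigma_0)$.

\begin{lemma}\label{top}
\leavevmode
\begin{enumerate}
\item Let $\alpha$ be irreducible and positive, and let $\sigma_0$ be irreducible and reduced. Then the top of $\mu^*(\alpha\rtimes\sigma_0)$ is $\alpha\otimes\sigma_0$. Consequently the socle of $\alpha\rtimes\sigma_0$ is irreducible and has multiplicity one in $\alpha\rtimes\sigma_0$.
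\item For irreducible $\sigma$, the top of $\mu^*(\sigma)$ is a single irreducible term $\sigma_+\otimes\sigma_0$. Moreover $\sigma_+$ is positive, $\sigma_0$ is reduced, and $\sigma\hookrightarrow\sigma_+\rtimes\sigma_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Consider a term of \eqref{tadic}, with first factor $\alpha_1\times\delta\times\alpha_3^\vee$. In the general linear case we have $\alpha_3=1$. The value of $\theta$ on this factor is
\[
\theta(\alpha)-\bigl(\theta(\alpha_2)+\theta(\alpha_3)\bigr)-\theta(\alpha_3)+\theta(\delta).
\]
By positivity this is less than $\theta(\alpha)$ unless $\alpha_2=\alpha_3=1$. In that case $\vartheta(\delta)\le0$, with equality only for $\delta=1$. This gives the top. By Frobenius reciprocity, $\alpha\otimes\sigma_0$ occurs in the Jacquet module of every nonzero subrepresentation, which proves the second claim.

2. Jacquet modules split according to cuspidal support. So some Jacquet module of $\sigma$ has an irreducible quotient $\alpha\otimes\sigma_0$ with $\vartheta(\alpha)$ maximal, and $\sigma\hookrightarrow\alpha\rtimes\sigma_0$.

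If $\alpha_1\otimes\alpha_2$ occurs in $m^*(\alpha)$ with $\alpha_2\ne1$, then $\alpha_1$ is a first factor in $\mu^*(\sigma)$. Hence $\vartheta(\alpha_2)\ge0$, and so $\theta(\alpha_2)>0$. If $\delta\otimes\sigma'$ occurs in $\mu^*(\sigma_0)$, then some first factor in $\mu^*(\sigma)$ has the cuspidal support of $\alpha\times\delta$, and so $\theta(\delta)\le0$. Thus $\alpha$ is positive and $\sigma_0$ is reduced. Now apply part 1.
\end{proof}

\begin{lemma}\label{plus}
Let $\tau$, $\beta$ and $\pi$ be irreducible.
\begin{enumerate}
\item If $\tau\times\beta$ is irreducible, then $(\tau\times\beta)_+=\tau_+\times\beta_+$.
\item If $\beta\rtimes\pi$ is irreducible, then $(\beta\rtimes\pi)_+=\beta_+\times\pi_+\times(\beta^\vee)_+$.
\end{enumerate}
In particular, the products on the right are irreducible.
\end{lemma}
\begin{proof}
Part 1 follows from the multiplicativity of $m^*$ and Lemma \ref{top}.

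For part 2, put $\gamma=(\beta^\vee)_+$. In a first factor $\beta_1\times\delta\times\beta_3^\vee$ of \eqref{tadic}, $\beta_1$ is a left part of $\beta$ and $\beta_3^\vee$ is a left part of $\beta^\vee$. Hence $\vartheta$ is at most $\vartheta(\beta_+)+\vartheta(\pi_+)+\vartheta(\gamma)$, with equality only if $\beta_1=\beta_+$, $\delta=\pi_+$ and $\beta_3^\vee=\gamma$.

We claim that equality is attained. Let $\beta_+\otimes\beta_0$ be the top of $m^*(\beta)$. Since $\beta\hookrightarrow\beta_+\times\beta_0$, the right part $\gamma^\vee$ of $\beta$ is a subquotient of $\epsilon\times\epsilon'$, where $\epsilon$ is a right part of $\beta_+$ and $\epsilon'$ is a right part of $\beta_0$. Then $\epsilon'$ is also a right part of $\beta$, so
\[
\theta(\epsilon'^\vee)\le\theta(\gamma)=\theta(\epsilon'^\vee)-\theta(\epsilon).
\]
As $\beta_+$ is positive, this forces $\epsilon=1$. Thus $\gamma^\vee$ is a right part of $\beta_0$, which proves the claim.

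So the top of $\mu^*(\beta\rtimes\pi)$ is the tensor product of $\beta_+\times\pi_+\times\gamma$ with a nonzero representation. It is irreducible by Lemma \ref{top}, and part 2 follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step} for the definite type]
We may assume that $\tau$ is positive. Then $\tau_+=\tau$ and $(\tau^\vee)_+=1$. Apply Lemma \ref{plus} to the four irreducible representations in the hypothesis. It shows that
\[
\tau\times\beta_+,\qquad\tau\times(\beta^\vee)_+,\qquad\tau\times\pi_+,\qquad\sigma_+=\beta_+\times\pi_+\times(\beta^\vee)_+
\]
are irreducible. So the four representations $\tau$, $\beta_+$, $\pi_+$ and $(\beta^\vee)_+$ have pairwise irreducible products. By Theorem \ref{hernandez}, $\alpha=\tau\times\sigma_+$ is irreducible.

Moreover $\alpha$ is positive and $V\hookrightarrow\alpha\rtimes\sigma_0$. By Lemma \ref{top}, the socle of $V$ is irreducible and of multiplicity one. Hence $\End(V)=\C$, and Lemma \ref{end} applies.
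\end{proof}

\subsection{Preparatory Lemmas}\label{prep}

From now on $\tau$ is not definite, so $\rho$ is self-dual. By Theorem \ref{equivalence} we may work with Hecke algebras. Let $A$, $B$, $P$ and $U=B\rtimes P$ be the simple modules corresponding to $\tau$, $\beta$, $\pi$ and $\sigma$. Let $a$ and $b$ be the degrees of $A$ and $U$. The module $A$ is prime. We fix
\[
f\in\End(A\rtimes U)
\]
and must show that $f$ is a scalar.

Take $\V=\V_+\oplus\V_-$ with $\dim\V_\pm=2a+b$. The group $W_n$ acts on $\V^{\otimes n}$, a sign change acting by $\pm1$ on $\V_\pm$ in its tensor factor. For a $W_n$-module $Q$, put $\Psi(Q)=\V^{\otimes n}\otimes_{W_n}Q$. For $n\le2a+b$, Schur--Weyl duality says that $\Psi$ is a fully faithful functor to representations of $H=\GL(\V_+)\times\GL(\V_-)$. Also $\Psi(M\rtimes Q)=\Phi(M)\otimes\Psi(Q)$, naturally in $M$ and $Q$.

We write $\mathsf A=\Phi(A)$, $\mathsf A^\vee=\Phi(A^\vee)$, $\mathsf X=\Phi(X)$ and $\mathsf U=\Psi(U)$. Morphisms keep their names after $\Phi$ or $\Psi$ is applied. Write
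\begin{equation}\label{coefficients}
f=\sum_j\phi_j\otimes g_j\in\End(\mathsf A)\otimes\End(\mathsf U)
\end{equation}
with linearly independent $g_j$.

\begin{lemma}\label{proper}
If all $\phi_j$ lie in a stable subalgebra $\E\ne\End(\mathsf A)$, then $f$ is a scalar.
\end{lemma}
\begin{proof}
By Proposition \ref{prime} we have $f=1\otimes g$. Since $f$ commutes with $H$, so does $g$. Hence $g$ comes from a $W_b$-endomorphism $g_0$ of $U$. By faithfulness of $\Psi$, the map $f$ is induced from the endomorphism $1\otimes g_0$ of the $S_a\times W_b$-module $A\otimes U$. So $f$ preserves the subspace $A\otimes U$ of $A\rtimes U$ and acts there by $1\otimes g_0$. As $f$ is linear over the Hecke algebra, $g_0$ is an endomorphism of the simple module $U$. Thus $g_0$ and $f$ are scalars.
\end{proof}

\begin{lemma}\label{auxiliary}
Let $X$ be $A$ or $A^\vee$.
\begin{enumerate}
\item The map $K_{X,U}(0)$ is bijective. If $A\cong A^\vee$ and we identify the two, it is a scalar.
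\item The operator
\[
\mathcal K_X(z)=\bigl(R_{A,X^\vee}(z)\otimes1\bigr)\bigl(1\otimes K_{X,U}(z)\bigr)\bigl(R_{X,A}(z)\otimes1\bigr)
\]
from $\mathsf X\otimes\mathsf A\otimes\mathsf U$ to $\mathsf X^\vee\otimes\mathsf A\otimes\mathsf U$ satisfies $\mathcal K_X(z)(1\otimes f)=(1\otimes f)\mathcal K_X(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The modules $X\times B$, $X\rtimes P$ and $B\times X^\vee$ are simple. So in \eqref{product} for $U=B\rtimes P$, all three normalized factors are bijective at $0$, and their product is $K_{X,U}(z)$. If $A^\vee=A$, the middle factor at $0$ is an endomorphism of the simple module $A\rtimes P$, hence a scalar. The composite of the outer two factors is an endomorphism of the simple module $A\times B$, hence also a scalar. This proves part 1.

By \eqref{product}, $\mathcal K_X(z)$ is a scalar multiple of $K_{X,A\rtimes U}(z)$. Part 2 is the naturality of that operator.
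\end{proof}

\subsection{The mixed type case}

\begin{proof}[Proof of Proposition \ref{step} for the mixed type]
Choose $X\in\{A,A^\vee\}$ so that $A$ commutes with $X^\vee$ but not with $X$. Then
\[
Y=\ker R_{X,A}(0)\subset\mathsf X\otimes\mathsf A
\]
is a nonzero proper $J$-submodule. The other two factors of $\mathcal K_X(0)$ are bijective, so $\ker\mathcal K_X(0)=Y\otimes\mathsf U$. By Lemma \ref{auxiliary}, this space is preserved by $1\otimes f$. Hence all $\phi_j$ in \eqref{coefficients} lie in the subalgebra
\[
\E=\{\phi\in\End(\mathsf A):(1\otimes\phi)Y\subset Y\}.
\]
The operators preserving $Y$ form a stable subalgebra of $\End(\mathsf X\otimes\mathsf A)$, by \eqref{D}. So $\E$ is stable, by \eqref{right}.

Suppose that $\E=\End(\mathsf A)$. Then $Y=Y'\otimes\mathsf A$ for a subspace $Y'\subset\mathsf X$. Since $Y$ is preserved by $\g$ and by $1\otimes\End(\mathsf A)$, it is preserved by $\g\otimes1$. By \eqref{coproduct} it is then preserved by all $J(\xi)\otimes1$. So $Y'$ is a nonzero proper $J$-submodule of the simple $J$-module $\mathsf X$, which is absurd. Therefore $f$ is a scalar by Lemma \ref{proper}, and we conclude by Lemma \ref{end}.
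\end{proof}

\subsection{The real type case}\label{real}

\begin{proof}[Proof of Proposition \ref{step} for the real type]
Since $A\times A$ is simple, $R_{A,A}(0)$ is a nonzero scalar, which we normalize to be $1$. In particular $A$ commutes with itself. By the previous section we may assume that it also commutes with $A^\vee$. We take $X=A$ in Lemma \ref{auxiliary}. By Lemmas \ref{proper} and \ref{end}, it suffices to find a proper stable subalgebra containing all $\phi_j$.

\medskip
\emph{Case 1: $A\not\cong A^\vee$.} The map $S=R_{A,A^\vee}(0):\mathsf A\otimes\mathsf A^\vee\to\mathsf A^\vee\otimes\mathsf A$ is an isomorphism of $J$-modules. With $K=K_{A,U}(0)$, Lemma \ref{auxiliary} at $z=0$ reads
\[
(S^{-1}\otimes1)(1\otimes f)(S\otimes1)=1\otimes KfK^{-1}.
\]
So all $\phi_j$ lie in the subalgebra
\[
\E=\{\phi\in\End(\mathsf A):S^{-1}(1\otimes\phi)S=1\otimes\phi'\text{ for some }\phi'\in\End(\mathsf A^\vee)\}.
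\]
Conjugation by $S$ commutes with $\ad\xi$ and $D_\xi$. By \eqref{right}, $\E$ is stable, and the homomorphism $\phi\mapsto\phi'$ commutes with $\ad\xi$ and $D_\xi$.

Suppose that $\E=\End(\mathsf A)$. As $\dim\mathsf A=\dim\mathsf A^\vee$, we have $\phi'=T^{-1}\phi T$ for a linear bijection $T:\mathsf A^\vee\to\mathsf A$. Compatibility with $\ad\xi$ shows that $T^{-1}\xi T-\xi$ is a scalar. It has trace zero, so it vanishes. Compatibility with $D_\xi$ then shows in the same way that $T^{-1}J(\xi)T=J(\xi)$. By Lemma \ref{drinfeld} we get $A\cong A^\vee$, a contradiction.

\medskip
\emph{Case 2: $A\cong A^\vee$.} Identify the two modules. By Lemma \ref{auxiliary}, after rescaling we have
\[
R_{A,A}(z)=1+zh+O(z^2),\qquad K_{A,U}(z)=1+z\kappa+O(z^2),
\]
with $h\in\End(\mathsf A\otimes\mathsf A)$ and $\kappa\in\End(\mathsf A\otimes\mathsf U)$. The coefficient of $z$ in $\mathcal K_A(z)$ is $2h\otimes1+1\otimes\kappa$, and it commutes with $1\otimes f$. Hence
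\[
[h\otimes1,1\otimes f]=-\tfrac12\bigl(1\otimes[\kappa,f]\bigr).
\]
So all $\phi_j$ lie in the subalgebra
\[
\E=\{\phi\in\End(\mathsf A):[h,1\otimes\phi]\in1\otimes\End(\mathsf A)\}.
\]

The operator $R_{A,A}(z)$ commutes with $\g$, and it intertwines $J(\xi)+z(\xi\otimes1)$ with $J(\xi)+z(1\otimes\xi)$. Comparing coefficients of $z$, we see that $h$ commutes with $\g$ and that
\begin{equation}\label{h}
D_\xi h=[J(\xi),h]=\xi\otimes1-1\otimes\xi.
\end{equation}
In particular $\E$ is preserved by $\ad\g$. For $\phi\in\E$, formulas \eqref{right}, \eqref{leibniz} and \eqref{h} give
\[
[h,1\otimes D_\xi\phi]=D_\xi[h,1\otimes\phi]+1\otimes[\xi,\phi]\in1\otimes\End(\mathsf A).
\]
So $\E$ is stable.

Suppose that $\E=\End(\mathsf A)$. Every derivation of $\End(\mathsf A)$ is inner, so $h=h_1\otimes1+1\otimes h_2$. For $\xi\in\g$ we have $[\xi,h_1]\otimes1+1\otimes[\xi,h_2]=0$. Thus both commutators are scalars, and they vanish because they have trace zero. Now \eqref{coproduct} and \eqref{h} give
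\[
[J(\xi),h_1]\otimes1+1\otimes[J(\xi),h_2]=\xi\otimes1-1\otimes\xi,
\]
so $[J(\xi),h_1]=\xi$ on $\mathsf A$. For all $\xi,\eta\in\g$ it follows that
\[
\tr_{\mathsf A}(\xi\eta)=\tr_{\mathsf A}\bigl([J(\xi),h_1]\eta\bigr)=\tr_{\mathsf A}\bigl(J(\xi)[h_1,\eta]\bigr)=0.
\]
So $\g$ acts trivially on $\mathsf A$. This is impossible, since $0<a<N$. Hence $\E$ is proper in this case too.
\end{proof}

This completes the proof of Proposition \ref{step}, and with it the proof of Theorem \ref{main}.

\end{document}
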